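# Fluctuations of every order in energy extraction from quantum batteries: How much openness is enough?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how the whole distribution of the energy extracted from a quantum battery by a random process depends on how open the battery is. Sarkar, Chaki, Ghosh and Sen answered this question for the variance. We determine the absolute central moments of every order $p\ge2$, and the tail probabilities, from above and below up to universal constants. The result holds for every Hamiltonian, every battery–auxiliary state, and all battery and auxiliary dimensions $d_B,d_A$. It is given by one explicit function of $p/(d_Ad_B)^2$, which interpolates between the standard deviation and the battery capacity. We then show that the reported advantage of completely positive maps over general maps comes from sampling only pure joint states. Under the uniform measure on all joint states, the $\ln n/n$ law for general maps improves to $1/n$, and for generic batteries the ordering of the two classes is reversed at large $d_A$. Finally, we find the exact minimum variance over all locally invariant random processes with a given auxiliary dimension. For a nontrivial battery, it vanishes if and only if $d_A\ge d_B$.

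## I. Introduction

Quantum batteries store energy in finite quantum systems [1, 2]. Their usefulness depends on how reproducibly they deliver that energy, which has motivated studies of their fluctuations [3–5].

Sarkar, Chaki, Ghosh and Sen [6] compared energy extraction by random unitaries, random completely positive trace-preserving (CPTP) maps, and general maps arising from initial correlations with an auxiliary. They found the same mean in all three cases. The variance decays as $1/d_A^2$ for their CPTP ensemble and as $1/d_A$ for their general ensemble. Averaged over the first $n$ auxiliary dimensions, these rates become $1/n$ and $\ln n/n$, so the fluctuation vanishes in the limit $n\to\infty$.

A variance says little about rare failures, and several results go beyond it. Salvia and Giovannetti [7] showed, under a condition on the Hamiltonian, that the moments for a closed battery are nearly Gaussian when the dimension is large compared with the order. Meckes and Meckes [8] obtained normal approximations for the same random variable by Stein's method. Concentration of Haar measure [9] and Hanson–Wright inequalities [10] bound its tails from above. Asymptotics of spherical integrals [11] describe its exponential moments in particular large-dimension limits. To our knowledge, matching upper and lower bounds for all spectra, dimensions and orders have not been given.

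In this work, we prove such bounds (Theorem 1). They show that, up to universal constants, a maximally mixed auxiliary multiplies the exponent of the failure probability by $d_A^2$. We also obtain the exact leading constant in that exponent for moderate deviations, and a necessary and sufficient condition for Gaussian statistics (Theorem 2).

We next return to the comparison made in Ref. [6]. We find the scaling with $d_A$ at every order, and show that general maps are not inferior to CPTP maps when both are sampled uniformly (Theorem 3). Lastly, we optimize the interaction itself and find exactly how large the auxiliary must be for any prescribed reduction of the variance (Theorem 4).

Sections II and III fix the notation and the model. Section IV states the main theorem, and Sec. V compares open and closed dynamics. Section VI treats a fixed auxiliary dimension, Sec. VII treats large batteries, and Sec. VIII concludes. The longer proofs are in the appendices.

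## II. Notations

The battery $B$ has dimension $d_B\ge2$, the auxiliary $A$ has dimension $d_A\ge1$, and $N=d_Ad_B$. Averages are denoted by $\mathbb E$ or by an overline, and $\|f\|_p=(\mathbb E|f|^p)^{1/p}$. The Hilbert–Schmidt norm is $\|\cdot\|_{\rm HS}$. We write $a\asymp b$ if $a/b$ lies between two positive universal constants, and $a\asymp_B b$ if the constants may depend on the battery.

For a Hermitian operator $Z$ with eigenvalues $z_1\ge\dots\ge z_D$, the *width* is $\omega(Z)=z_1-z_D$. The *spread profile* is

$$
w_Z(u)=\max\{z_i-z_{D+1-i},0\}\qquad\text{for }\frac{i-1}{D}<u\le\frac iD ,
$$

extended by zero for $u>1$. It is nonincreasing and vanishes for $u>1/2$. It is unchanged under $Z\mapsto Z+c\mathbb I$ and under $Z\mapsto Z\otimes\mathbb I$.

## III. Setting the stage

### A. Quantum dynamics

We use the model of Ref. [6]. A joint state $\rho_{BA}$ with marginal $\rho_B$ evolves under a unitary $U$ on $BA$, and the auxiliary is discarded. Except in Sec. VI, $U$ is Haar distributed and independent of $\rho_{BA}$. Five ensembles will be compared.

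- **U:** the closed battery, $d_A=1$.
- **MM:** $\rho_{BA}=\rho_B\otimes\mathbb I/d_A$.
- **CPTP:** $\rho_{BA}=\rho_B\otimes\rho_A$, with $\rho_A$ drawn from the flat (Lebesgue) measure on states. Equivalently, $\rho_A$ is the marginal of a Haar-random pure state on $AC$ with $d_C=d_A$, as in Ref. [6].
- $\mathbf G_{\rm pure}$: $\rho_{BA}$ is pure, which requires $d_A\ge m:=\operatorname{rank}\rho_B$. The calculation for general maps in Ref. [6] is restricted to this case.
- $\mathbf G_{\rm flat}$: $\rho_{BA}$ is drawn from the flat measure on the convex set of all states with marginal $\rho_B$.

### B. Quantum battery

Let $H_B$ be the battery Hamiltonian and $H_0$ its traceless part. Put

$$
\alpha_1=\operatorname{Tr}\rho_B^2,\qquad \beta=\frac{\operatorname{Tr}H_0^2}{d_B},\qquad \omega=\omega(H_B).
$$

We call the battery *nontrivial* if $H_0\neq0$ and $\rho_B\ne\mathbb I/d_B$. The extracted energy is

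$$
\mathcal E=\operatorname{Tr}(\rho_BH_B)-\operatorname{Tr}\left[U\rho_{BA}U^\dagger(H_B\otimes\mathbb I)\right].
$$

Its mean, and its variance for a fixed $\rho_{BA}$, are [6, 7]

$$
\overline{\mathcal E}=\operatorname{Tr}(\rho_BH_0),\qquad 
\sigma^2=\frac{N\operatorname{Tr}\rho_{BA}^2-1}{N^2-1}\,\beta. \tag{1}
$$

We define the *fluctuation of order* $p$ as $\Delta_p=\|\mathcal E-\overline{\mathcal E}\|_p$. Reference [6] studies $\Delta_2^2$. As there, the randomness is that of the process and not that of an energy measurement.

## IV. One formula governs fluctuations of every order

Let $r=Nw_{\rho_{BA}}$ and $h=w_{H_B}$. For $\tau>0$, define

$$
F(\tau)=\int_0^\tau r\,h\,du+\left(\tau\int_\tau^\infty r^2\,du\int_\tau^\infty h^2\,du\right)^{1/2}. \tag{2}
$$

**Theorem 1.** *For all $d_A,d_B,H_B$, every fixed $\rho_{BA}$, and every real $p\ge2$,*

$$
\frac1{300}\,F\!\left(\frac p{N^2}\right)\le\Delta_p\le 11\,F\!\left(\frac p{N^2}\right). \tag{3}
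$$

*If $\sigma>0$, then with $F=F(p/N^2)$,*

$$
\Pr\left[|\mathcal E-\overline{\mathcal E}|\ge30F\right]\le e^{-p},\qquad 
\Pr\left[|\mathcal E-\overline{\mathcal E}|\ge F/600\right]\ge e^{-18p}. \tag{4}
$$

The proof is given in Appendix B2. We have not optimized the constants.

At $p=2$, $F$ is comparable to the standard deviation. For $p\ge N^2/2$, it equals $\int rh\,du=\max_U\mathcal E-\min_U\mathcal E$, which is the battery capacity [12] of the joint system. In between, the outermost $p/N$ pairs of levels contribute their full capacity and the remaining levels contribute a Gaussian term. This form is modelled on the estimates of Montgomery-Smith and Hitczenko for sums of independent signs [13].

*Remark:* Equation (3) cannot be recovered by taking the best of the usual upper bounds. Consider a closed battery for which the $i$th steps of both spread profiles are proportional to $i^{-1/3}$, for $i\le N/2$. In units of $\omega(\rho_B)\omega$, Eq. (3) gives $\Delta_p\asymp(p/N)^{1/3}$ for $N\le p\le N^2$. Lipschitz concentration gives at best $(p/N)^{1/2}$, a Bernstein bound gives $p/N$, and the capacity is of order $N^{1/3}$. At $p=N^{3/2}$, all three overestimate $\Delta_p$ by a power of $N$.

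## V. Rare fluctuations differ in open and closed dynamics

### A. The gain from opening the battery

**Observation 1.** *At fixed $d_A$, for every convex function $f$, the average $\mathbb Ef(\mathcal E-\overline{\mathcal E})$ is minimized over joint states with marginal $\rho_B$ by* MM. *When $d_A\ge m$, it is maximized by* $\mathrm G_{\rm pure}$.

*Proof.* The function $\rho\mapsto\mathbb Ef(-\operatorname{Tr}[U\rho U^\dagger(H_0\otimes\mathbb I)])$ is convex and unitarily invariant. Averaging $\rho_{BA}$ over unitaries on $A$ gives $\rho_B\otimes\mathbb I/d_A$, which proves the first claim. Every state is a mixture of pure states, and all pure states give the same value, which proves the second. ∎

**Observation 2.** *For every nontrivial battery, every $d_A$, and every $p\ge2$,*

$$
\Delta^{\rm MM}_{p\,d_A^2}\asymp\Delta_p^{\rm U}. \tag{5}
$$

*Proof.* For MM we have $r=d_Bw_{\rho_B}$, so the function $F$ does not depend on $d_A$. By Theorem 1, both sides are comparable to $F(p/d_B^2)$. ∎

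Thus a deviation that has probability $e^{-p}$ in the closed battery has probability $e^{-pd_A^2}$ in the open one, up to the universal constants in Eq. (4).

### B. Exact exponents and Gaussian statistics

Define $\ell=\omega(\rho_{BA})\,\omega/N$.

**Theorem 2.** *Let $\rho_{BA}$ be fixed, with $\sigma>0$, and put $\xi=(\mathcal E-\overline{\mathcal E})/\sigma$.*

*(i) For $y>0$ and either sign, $\Pr[\pm\xi\ge\sqrt{2y}+2y\ell/\sigma]\le e^{-y}$.*

*(ii) Along any sequence of systems and thresholds with $z\to\infty$ and $z\ell/\sigma\to0$,*
$$\ln\Pr[\pm\xi\ge z]=-(1+o(1))\,z^2/2 .$$

*(iii) The total variation distance of $\xi$ from a standard Gaussian is at most $4\ell/\sigma$. A sequence of such variables converges in distribution to a standard Gaussian if and only if $\ell/\sigma\to0$.*

The proof is given in Appendix B3. The upper bound in (iii) is a normal approximation of the kind studied in Refs. [7, 8]. The converse uses the lower bound of Theorem 1.

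Since $\omega(Z)\le\sqrt2\|Z\|_{\rm HS}$, Eq. (1) gives $\ell/\sigma\le2/\sqrt{d_A}$ for every joint state, and $\ell/\sigma\le2/d_A$ for MM. A large auxiliary therefore enforces Gaussian statistics with no condition on the Hamiltonian.

### C. CPTP maps versus general maps

**Theorem 3.** *Fix a nontrivial battery with $\operatorname{rank}\rho_B=m$. Uniformly in $p\ge2$ and admissible $d_A\ge2$,*

$$
\Delta_p^{\rm MM}\asymp_B\Delta_p^{\rm CPTP}\asymp_B\Delta_p^{\rm G_{flat}}\asymp_B\min\left\{1,\frac{\sqrt p}{d_A}\right\},\qquad
\Delta_p^{\rm G_{pure}}\asymp_B\min\left\{1,\sqrt{\frac p{d_A}}\right\}. \tag{6}
$$

*Moreover,*

$$
\lim_{d_A\to\infty}\left(\frac{\Delta_2^{\rm G_{flat}}}{\Delta_2^{\rm CPTP}}\right)^2=\frac{d_B(\alpha_1+1/m)-1}{2d_B\alpha_1-1}\le1, \tag{7}
$$

*with equality only if $\rho_B$ is proportional to a projector.*

The proof is given in Appendix B4.

In particular, the average $\frac1n\sum_{d_A=2}^{n+1}\Delta_2^2$ used in Ref. [6] is of order $1/n$ for $\mathrm G_{\rm flat}$. The $\ln n/n$ law found there is correct for pure joint states, but its cause is their purity. When both classes are sampled with the flat measure, general maps have the smaller variance at large $d_A$ for every battery whose nonzero populations are not all equal.

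## VI. The case of fixed auxiliary dimension

By Eq. (1), a Haar-random interaction never removes the fluctuation of a nontrivial battery at finite $d_A$. We now allow other interactions. Some randomness must be imposed, since a deterministic process has no fluctuation.

Call a process *locally invariant* if the law of $U$ is unchanged by left or right multiplication by any product unitary $V_B\otimes V_A$. This describes an agent who may design the interaction but has no control over the local bases. The joint state may be any state with marginal $\rho_B$, fixed or random, that is independent of $U$. The class contains all five ensembles above, and for $d_A=1$ it reduces to U.

**Theorem 4.** *Every locally invariant process has mean $\overline{\mathcal E}=\operatorname{Tr}(\rho_BH_0)$. With $\mu=\min\{d_A,d_B\}$, the least variance among these processes is*

$$
\min\Delta_2^2=\frac{d_B^2-\mu^2}{\mu^2(d_B^2-1)}\,\left(\Delta_2^{\rm U}\right)^2. \tag{8}
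$$

*It is attained by a random CPTP map that does not depend on $\rho_B$ or $H_B$.*

*Proof.* By invariance, we may write $U=(V_B'\otimes\mathbb I)W(V_B\otimes V_A)$, where $W$ has the law of $U$ and the three local unitaries are independent and Haar distributed. Averaging over $V_B'$ gives the mean. Averaging $\mathcal E$ over $V_A$ replaces $\rho_{BA}$ by $\rho_B\otimes\mathbb I/d_A$ and, by Jensen's inequality, cannot increase the variance. It therefore suffices to consider this state.

Fix $W$ and take its operator-Schmidt decomposition

$$
W=\sqrt N\sum_{j=1}^{\mu^2}\sqrt{q_j}\,P_j\otimes Q_j ,
$$

where $\{P_j\}$ and $\{Q_j\}$ are orthonormal and $\sum_jq_j=1$. The induced channel is

$$
\Lambda(Z)=\operatorname{Tr}_A\left[W(Z\otimes\mathbb I/d_A)W^\dagger\right]=d_B\sum_jq_jP_jZP_j^\dagger .
$$

Its matrix $d_B\sum_jq_jP_j\otimes P_j^*$, with $*$ denoting complex conjugation, has squared Hilbert–Schmidt norm $d_B^2\sum_jq_j^2$. Since $\Lambda$ is unital and trace preserving, its restriction to traceless operators has squared norm $d_B^2\sum_jq_j^2-1$.

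Now

$$
\overline{\mathcal E}-\mathcal E=\operatorname{Tr}\left[V_B'^\dagger H_0V_B'\,\Lambda\!\left(V_B(\rho_B-\mathbb I/d_B)V_B^\dagger\right)\right].
$$

Applying Eq. (A1) to $V_B$ and to $V_B'$ gives

$$
\mathbb E\left[(\mathcal E-\overline{\mathcal E})^2\mid W\right]=\frac{d_B^2\sum_jq_j^2-1}{d_B^2-1}\left(\Delta_2^{\rm U}\right)^2 .
$$

We have $\sum_jq_j^2\ge1/\mu^2$, with equality when the $q_j$ are equal. Tyson [14] proved that the quantum Fourier transform on $\mathbb C^{N_1}\otimes\mathbb C^{N_2}$, with $N_1\ge N_2$, has $N_2^2$ equal operator-Schmidt coefficients. Choosing it for $W$, with the larger system as the first factor, attains the bound. ∎

For a nontrivial battery, the smallest auxiliary that brings the variance down to at most a fraction $\varepsilon\in[0,1]$ of its closed value therefore has dimension

$$
d_A=\left\lceil\frac{d_B}{\sqrt{1+\varepsilon(d_B^2-1)}}\right\rceil. \tag{9}
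$$

Fluctuations of all orders can be removed exactly when $d_A\ge d_B$. Initial correlations do not lower this threshold.

*Remark:* The factor multiplying $(\Delta_2^{\rm U})^2$ in the proof is the unitarity [15] of $\Lambda$. At $d_A=d_B$, a swap also attains the minimum. Related dimension thresholds for maximally mixed auxiliaries appear in Ref. [16].

## VII. Scaling with battery dimension

**Observation 3.** *Let $H_0\neq0$. Set $y=p/(d_Bd_A)$ for* $\mathrm G_{\rm pure}$, *and $y=p/(d_Bd_A^2)$ for* MM *with a pure battery state. In both cases, for all $p\ge2$,*

$$
\Delta_p\asymp\min\left\{\omega,\ \sqrt{y\beta}+y\,\omega\right\}. \tag{10}
$$

*Proof.* Put $D=N$ in the first case and $D=d_B$ in the second. Then $r$ equals $D$ on $(0,1/D]$ and vanishes elsewhere, and $\tau=p/N^2=y/D$. For $y\ge1$, Eq. (2) gives $F=\omega$. For $y<1$,

$$
F=y\omega+\Big[y(1-y)\int_\tau^\infty h^2\Big]^{1/2},\qquad 
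0\le y\int_0^\infty h^2-y(1-y)\int_\tau^\infty h^2\le y^2\omega^2 .
$$

Hence $F\asymp y\omega+(y\int h^2)^{1/2}$. If $e_i$ are the ordered eigenvalues of $H_0$, then $\int h^2=\beta-d_B^{-1}\sum_ie_ie_{d_B+1-i}$. This lies in $[\beta,2\beta]$ by Chebyshev's sum inequality and the Cauchy–Schwarz inequality. Theorem 1 completes the proof. ∎

The closed battery is the case $d_A=1$. At $p=2$ and fixed $\beta$, Eq. (10) reproduces the $1/d_B$ scaling of the variance found in Ref. [6]. For a pure battery and every $p\le d_B$, it also shows that a maximally mixed auxiliary reduces $\Delta_p$ by a factor between $d_A$ and $d_A^2$, up to universal constants. This gain persists however large the battery is.

## VIII. Conclusion

We have determined, up to universal constants, the fluctuations of every order and the tail probabilities of the energy extracted by a Haar-random process. They depend only on two spread profiles and the ratio $p/(d_Ad_B)^2$.

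The formula identifies the mixedness of the joint state as the resource that suppresses fluctuations. A maximally mixed auxiliary is optimal, and uniformly sampled general maps obey the same scaling as CPTP maps at every order. If the interaction can be designed, Eq. (9) gives the exact amount of openness needed, and it never exceeds the size of the battery.

We have left open the best constants in Theorem 1, separate matching estimates for the two tails beyond moderate deviations, and the optimal interaction for $p>2$ when $d_A<d_B$.

## Appendix A: Important concepts and formulae

For traceless Hermitian $Z,Y,Y'$ in dimension $D$, the standard Haar integrals give $\mathbb E\,UZU^\dagger=0$ and

$$
\mathbb E\left[\operatorname{Tr}(UZU^\dagger Y)\operatorname{Tr}(UZU^\dagger Y')\right]=\frac{\operatorname{Tr}Z^2\,\operatorname{Tr}(YY')}{D^2-1}. \tag{A1}
$$

Our random variables do not depend on the phase of $U$, so we may work on $SU(D)$. With the Hilbert–Schmidt metric, this group has Ricci curvature $D/2$. The Bakry–Émery criterion [17] then gives

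$$
\operatorname{Ent}f^2\le\frac4D\,\mathbb E|\nabla f|^2,\qquad \operatorname{Var}f\le\frac2D\,\mathbb E|\nabla f|^2, \tag{A2}
$$

where $\operatorname{Ent}v=\mathbb E[v\ln v]-\mathbb Ev\,\ln\mathbb Ev$. By the Otto–Villani theorem [18], a probability measure $\nu$ with density $v$ relative to Haar measure satisfies

$$
W_2(\nu,\mathrm{Haar})^2\le\frac4D\operatorname{Ent}v, \tag{A3}
$$

where $W_2$ is the quadratic Wasserstein distance for the geodesic metric.

If $f$ is $L$-Lipschitz and $p\ge2$, Eq. (A2) implies $\frac d{dp}\|f\|_p^2=2p^{-2}\|f\|_p^{2-p}\operatorname{Ent}|f|^p\le2L^2/D$. Integration gives the Aida–Stroock bound [19]

$$
\|f\|_p^2\le\|f\|_2^2+\frac{2(p-2)L^2}D. \tag{A4}
$$

For traceless Hermitian $R,K$ on $\mathbb C^N$, write

$$
X_{R,K}=\operatorname{Tr}(URU^\dagger K).
$$

Then $\overline{\mathcal E}-\mathcal E=X_{R,K}$ with $R=\rho_{BA}-\mathbb I/N$ and $K=H_0\otimes\mathbb I$. We use two elementary facts.

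**(M)** $\|X_{R,K}\|_p$ is a seminorm in each argument, invariant under unitary conjugation of that argument. It therefore does not increase when an argument is replaced by an average of its conjugates. By Birkhoff's theorem, this covers replacement by any operator that it majorizes.

**(N)** By von Neumann's trace inequality, $|X_{R,K}|$ is at most the sum of the products of the decreasingly ordered singular values of $R$ and $K$.

## Appendix B: Proofs of Theorems 1, 2 and 3

### 1. Two lemmas

**Lemma 1.** *Let $X=X_{R,K}$, $\sigma=\|X\|_2$, $\ell=\omega(R)\omega(K)/N$ and $\psi(\theta)=\ln\mathbb Ee^{\theta X}$. For $\theta\ge0$ with $2\ell\theta<1$,*

$$
\frac{\sigma^2\theta}{(1+\sqrt2\ell\theta)^2}\le\psi'(\theta)\le\frac{\sigma^2\theta}{(1-\sqrt2\ell\theta)^2},\qquad 
\psi(\theta)\le\frac{\sigma^2\theta^2}{2(1-2\ell\theta)}. \tag{B1}
$$

*For $p\ge2$,*

$$
\|X\|_p\le\sqrt p\,\sigma+p\ell,\qquad \sqrt p\,\sigma\le\max\{12\|X\|_p,\ p\ell\}. \tag{B2}
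$$

*Proof.* We may assume $\sigma>0$. We start from the fact that $X$ is an eigenfunction of the Laplacian, a property used for normal approximation in Ref. [20].

Put $R_U=URU^\dagger$, and let $\{Y_a\}$ be an orthonormal basis of traceless Hermitian matrices. The derivative of $X$ along $e^{i\epsilon Y_a}U$ is $\operatorname{Tr}(Y_a\,i[R_U,K])$, so $|\nabla X|=\|[R_U,K]\|_{\rm HS}$. Also, $\sum_a[Y_a,[Y_a,R_U]]=2NR_U$, so $\nabla^2X=-2NX$. With $g=|\nabla X|/\sqrt{2N}$, integration by parts gives, for every $C^1$ function $\phi$,

$$
\mathbb E[X\phi(X)]=\mathbb E[g^2\phi'(X)]. \tag{B3}
$$

In particular, $\|g\|_2=\sigma$.

In an eigenbasis of a Hermitian $Z$, one sees that $\|[Y,Z]\|_{\rm HS}\le\omega(Z)\|Y\|_{\rm HS}$. Hence $\|[[Y,R_U],K]\|_{\rm HS}\le N\ell\|Y\|_{\rm HS}$, and

$$
g\ \text{ is }\ \ell\sqrt{N/2}\text{-Lipschitz}. \tag{B4}
$$

Let $\nu_\theta$ have density $v_\theta=e^{\theta X-\psi(\theta)}$, and let $g_\theta$ be the $L^2(\nu_\theta)$ norm of $g$. Equation (B3) gives $\psi'(\theta)=\theta g_\theta^2$. Since $\psi\ge0$ by Jensen's inequality,

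$$
\operatorname{Ent}v_\theta=\theta\psi'(\theta)-\psi(\theta)\le\theta^2g_\theta^2 .
$$

Apply the triangle inequality in $L^2$ of an optimal coupling of $\nu_\theta$ with Haar measure. Equations (B4) and (A3) yield

$$
|g_\theta-\sigma|\le\ell\sqrt{N/2}\;W_2(\nu_\theta,\mathrm{Haar})\le\sqrt2\,\ell\theta\,g_\theta .
$$

Solving for $g_\theta$ proves both bounds on $\psi'$. Integrating the upper one gives

$$
\psi(\theta)\le\frac{\sigma^2\theta^2}2\sum_{n\ge0}\frac{2(n+1)}{n+2}(\sqrt2\ell\theta)^n .
$$

Since $2(n+1)/(n+2)\le2^{n/2}$, this completes Eq. (B1).

Next, take $\phi(x)=x|x|^{p-2}$ in Eq. (B3). Hölder's inequality, followed by Eqs. (A4) and (B4), gives

$$
\|X\|_p^2\le(p-1)\|g\|_p^2\le(p-1)\left[\sigma^2+(p-2)\ell^2\right].
$$

This implies the first bound in Eq. (B2).

For the second, there is nothing to prove unless $\sqrt p\,\ell\le\sigma$. In that case, choose $\theta=\sqrt p/(8\sigma)$, so that $\ell\theta\le1/8$. By Eq. (B1), $\|v_\theta\|_2^2\le e^{\psi(2\theta)}\le e^{p/16}$. Interpolation between $L^1$ and $L^2$ then gives $\|v_\theta\|_{p/(p-1)}\le\|v_\theta\|_2^{2/p}\le e^{1/16}$. Therefore

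$$
\frac{\sqrt p\,\sigma}{8(1+\sqrt2/8)^2}\le\psi'(\theta)=\mathbb E[Xv_\theta]\le e^{1/16}\|X\|_p ,
$$

and $8(1+\sqrt2/8)^2e^{1/16}<12$. ∎

**Lemma 2.** *If $R$ has rank at most $b$ and $q$ is a positive integer, then*

$$
\max_U|X_{R,K}|\le e\left(1+\frac{bN}q\right)\|X_{R,K}\|_{2q}.
$$

*Proof.* We use Barvinok's dimension argument [21]. Take $R$ diagonal, so that $X=X_{R,K}$ involves at most $b$ columns of $U$. Let $\mathcal V$ be the space of functions of $U$ given by polynomials that are homogeneous of degree $q$ in the entries of these columns and of degree $q$ in their conjugates. Then $X^q\in\mathcal V$, and

$$
\dim\mathcal V\le\binom{bN+q-1}q^2\le\left[e(1+bN/q)\right]^{2q}.
$$

The space $\mathcal V$ is invariant under left translations. For an orthonormal basis $\{f_a\}$, the sum $\sum_a|f_a(U)|^2$ is independent of the basis, hence constant in $U$, hence equal to $\dim\mathcal V$. The Cauchy–Schwarz inequality gives $\max|f|^2\le\dim\mathcal V\cdot\mathbb E|f|^2$ for all $f\in\mathcal V$. Take $f=X^q$. ∎

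### 2. Proof of Theorem 1

*Step 1: Discrete form of $F$.* Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $R=\rho_{BA}-\mathbb I/N$. Put $s_i=\lambda_i-\lambda_{N+1-i}$ for $i\le N/2$, and $s_i=0$ for larger $i$. Define $t_i$ in the same way from $K=H_0\otimes\mathbb I$. Set

$$
x=\frac pN,\qquad k=\lfloor x\rfloor,\qquad S^2=\sum_{i>k}s_i^2,\qquad T^2=\sum_{i>k}t_i^2 .
$$

Then $F:=F(p/N^2)=F_1+F_2$, where

$$
F_1=\sum_{i\le k}s_it_i+(x-k)s_{k+1}t_{k+1},\qquad
F_2^2=\frac xN\left[S^2-(x-k)s_{k+1}^2\right]\left[T^2-(x-k)t_{k+1}^2\right].
$$

Monotonicity gives $xs_{k+1}t_{k+1}\le F_1$, $S^2\le Ns_{k+1}^2/2$ and $T^2\le Nt_{k+1}^2/2$. So $\tilde F_2=\sqrt p\,ST/N$ satisfies $0\le\tilde F_2^2-F_2^2\le x^2s_{k+1}^2t_{k+1}^2\le F_1^2$. Thus

$$
F_2\le\tilde F_2\le F. \tag{B5}
$$

*Step 2: Symmetrization.* Let $\hat R=\operatorname{diag}(\lambda_i-\lambda_{N+1-i})_{i=1}^N$, whose nonzero eigenvalues come in pairs $\pm s_i$. Define $\hat K$ likewise.

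Because $R$ is traceless, the sum of its $j$ smallest eigenvalues is nonpositive for every $j$. Hence $\hat R$ majorizes $R$. On the other hand, $\hat R$ is a difference of two conjugates of $R$. The same statements hold for $K$. With $M=\|X_{\hat R,\hat K}\|_p$, fact (M) gives

$$
\Delta_p\le M\le4\Delta_p. \tag{B6}
$$

Split $\hat R=\hat R_{\le j}+\hat R_{>j}$, where the first term keeps the entries $\pm s_1,\dots,\pm s_j$. Split $\hat K$ likewise. Each part is the average of the whole matrix and a permuted copy, in which the two entries of every discarded pair are exchanged. By (M), replacing $\hat R$ or $\hat K$ by one of its parts does not increase $M$.

Write $X'=X_{\hat R_{>k},\hat K_{>k}}$. Its parameters in Lemma 1 are $\sigma'=2ST/\sqrt{N^2-1}$ and $\ell'=4s_{k+1}t_{k+1}/N$. Since $N\ge2$, Eq. (B5) gives

$$
2F_2\le\sqrt p\,\sigma'\le\frac4{\sqrt3}F,\qquad p\ell'\le4F_1. \tag{B7}
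$$

*Step 3: Upper bound.* We have

$$
X_{\hat R,\hat K}=X_{\hat R_{\le k},\hat K}+X_{\hat R_{>k},\hat K_{\le k}}+X' .
$$

By (N), each of the first two terms is at most $2\sum_{i\le k}s_it_i\le2F_1$ in absolute value. Equations (B2), (B6) and (B7) now yield

$$
\Delta_p\le M\le4F_1+\frac4{\sqrt3}F+4F_1\le11F .
$$

*Step 4: Lower bound.* Let $j=\lceil x\rceil$ and $q=\lfloor p/2\rfloor\ge p/4$. The matrix $\hat R_{\le j}$ has rank at most $2j$, and $X_{\hat R_{\le j},\hat K}$ equals $2\sum_{i\le j}s_it_i$ at $U=\mathbb I$. Since $2q\le p$, Lemma 2 gives

$$
2\sum_{i\le j}s_it_i\le e\left(1+\frac{8j}x\right)M\le\frac{9ej}x\,M .
$$

If $x\le1$, then $j=1$ and $F_1=xs_1t_1$. If $x>1$, then $j/x\le2$ and $F_1\le\sum_{i\le j}s_it_i$. In both cases, $F_1\le9eM\le25M$.

Apply the second bound of Eq. (B2) to $X'$, using $\|X'\|_p\le M$ and Eq. (B7). This gives $2F_2\le\max\{12M,4F_1\}\le100M$. Hence $F\le75M\le300\Delta_p$, which completes Eq. (3).

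*Step 5: Tails.* Markov's inequality gives $\Pr[|X|\ge e\Delta_p]\le e^{-p}$ for $X=X_{R,K}$. Since $11e<30$, the first bound in Eq. (4) follows.

The profiles are nonincreasing, so $F(2\tau)\le2F(\tau)$. By Eq. (3), $\Delta_{2p}\le6600\Delta_p$. The Paley–Zygmund inequality applied to $|X|^p$ then gives

$$
\Pr\left[|X|\ge\Delta_p/2\right]\ge(1-2^{-p})^2\,6600^{-2p}\ge e^{-18p}.
$$

Since $\Delta_p/2\ge F/600$, the second bound follows. ∎

### 3. Proof of Theorem 2

Replacing $K$ by $-K$ leaves $\sigma$ and $\ell$ unchanged, so Lemma 1 applies to both signs.

(i) Use $\Pr[X\ge t]\le e^{\psi(\theta)-\theta t}$ with $t=\sigma\sqrt{2y}+2\ell y$ and $\theta=\sqrt{2y}/(\sigma+2\ell\sqrt{2y})$. By Eq. (B1), the exponent is at most $-y$.

(ii) Integrating the two bounds on $\psi'$ shows that $z^{-2}\psi(uz/\sigma)\to u^2/2$ for every real $u$. By the Gärtner–Ellis theorem [22], $X/(z\sigma)$ obeys a large deviation principle with speed $z^2$ and rate function $t^2/2$. Apply it to $[1,\infty)$ and $(-\infty,-1]$.

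(iii) Equations (A2) and (B4) give $\operatorname{Var}(g^2)\le4\sigma^2\ell^2$. Let $\gamma$ be a standard Gaussian and let $\chi$ be continuous with values in $[0,1]$. Stein's equation $\phi'(t)-t\phi(t)=\chi(t)-\mathbb E\chi(\gamma)$ has a $C^1$ solution with $|\phi'|\le2$ [23]. By Eq. (B3),

$$
|\mathbb E\chi(\xi)-\mathbb E\chi(\gamma)|=\left|\mathbb E\left[\phi'(\xi)\left(1-g^2/\sigma^2\right)\right]\right|\le4\ell/\sigma .
$$

This proves the total variation bound, and hence sufficiency.

Conversely, suppose that $\xi\to\gamma$ in distribution. Since $|X|\le\|R\|_{\rm HS}\|K\|_{\rm HS}\le N\sigma$, we must have $N\to\infty$. Since $\ell\le2\sigma$, Eq. (B2) bounds every moment of $\xi$ uniformly, so $\|\xi\|_p\to\|\gamma\|_p\le\sqrt p$ for every $p\ge2$.

For $p\le N$ we have $F_1=p\ell$. Theorem 1 therefore gives $\limsup\ell/\sigma\le300/\sqrt p$. As $p$ is arbitrary, $\ell/\sigma\to0$. ∎

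### 4. Proof of Theorem 3

For MM, the function $F$ depends only on the battery. It is continuous and positive on $(0,\infty)$ and constant for $\tau\ge1/2$. Moreover, $F(\tau)/\sqrt\tau$ has a positive limit as $\tau\to0$. Hence $F(\tau)\asymp_B\min\{1,\sqrt\tau\}$, and Theorem 1 gives the claim for MM. The claim for $\mathrm G_{\rm pure}$ follows from Observation 3, whose proof uses only Theorem 1.

To describe $\mathrm G_{\rm flat}$, fix a purification of $\rho_B$ with an $m$-dimensional purifying system. By the Choi isomorphism, every extension $\rho_{BA}$ is obtained by applying a unique channel from that system to $A$, and the correspondence is affine. The flat measure on these channels is generated by a Haar-random isometry into $AC$ with $d_C=md_A$, followed by the trace over $C$ [24, Proposition 3].

Both CPTP and $\mathrm G_{\rm flat}$ therefore have the form

$$
\rho_{BA}=\operatorname{Tr}_C\Omega_V,\qquad \Omega_V=(\mathbb I_B\otimes V)\,\Omega\,(\mathbb I_B\otimes V^\dagger).
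$$

Here $\Omega$ is a fixed state on $BAC$ with marginal $\rho_B$, the unitary $V$ is Haar distributed on $AC$, and $d_C\ge d_A$.

For fixed $U$, we have $X=\operatorname{Tr}(\Omega_VO)$ with $O=U^\dagger KU\otimes\mathbb I_C$. The operator norm of $[O,\mathbb I_B\otimes Y]$ is at most $\omega\|Y\|_{\rm HS}$, so $X$ is $\omega$-Lipschitz in $V$. Its average over $V$ is the variable $X^{\rm MM}$ of the MM ensemble. Equations (A2) and (A4) give $\|X-X^{\rm MM}\|_p\le\omega\sqrt{2p}/d_A$. Together with Observation 1, this yields

$$
\Delta_p^{\rm MM}\le\Delta_p\le\Delta_p^{\rm MM}+\frac{\omega\sqrt{2p}}{d_A}.
$$

Since also $\Delta_p\le\omega$, Eq. (6) follows.

For Eq. (7), we need the mean purities. In $\mathrm G_{\rm flat}$, the state on $BAC$ is pure. Thus $\operatorname{Tr}\rho_{BA}^2=\operatorname{Tr}\rho_C^2$, and the state on $AC$ has purity $\alpha_1$. Summing Eq. (A1) over an orthonormal basis of traceless observables on $C$ gives

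$$
\mathbb E\operatorname{Tr}\rho_{BA}^2=\frac{d_C(d_A^2-1)+\alpha_1d_A(d_C^2-1)}{d_A^2d_C^2-1},\qquad d_C=md_A .
$$

For CPTP, the mean purity is $2d_A\alpha_1/(d_A^2+1)$ [6]. The mean of $\mathcal E$ is the same for every extension, so Eq. (1) can be averaged over $\rho_{BA}$. As $d_A\to\infty$, we obtain

$$
N^2\left(\Delta_2^{\rm G_{flat}}\right)^2\to\left[d_B\left(\alpha_1+\frac1m\right)-1\right]\beta,\qquad 
N^2\left(\Delta_2^{\rm CPTP}\right)^2\to(2d_B\alpha_1-1)\beta .
$$

Finally, $\alpha_1\ge1/m$, with equality only if the nonzero eigenvalues of $\rho_B$ are equal. ∎
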